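# A two-sample proof of Labbé's criterion for the Eve property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labbé proved that a continuous-state branching population descends asymptotically from one ancestor if and only if its flow of partitions converges to a single block, if and only if an explicit functional of the population size diverges. We give a short proof for all branching mechanisms. It rests on one application of Itô's formula and uses neither the lookdown representation nor any analysis of individual ancestors. As complements, we recover the criterion of Duquesne and Labbé and shorten the proof of Labbé's decomposition of the flow of subordinators.

## 1. Introduction

### Setting

Fix a branching mechanism
$$\Psi(v)=\gamma v+\tfrac12\sigma^2v^2+\int_0^\infty(e^{-hv}-1+hv\mathbf 1_{h\le1})\,\nu(dh),\qquad \int(1\wedge h^2)\,\nu(dh)<\infty .$$
Let $Z$ be a càdlàg continuous-state branching process (CSBP) started from $z>0$. Thus, for $\lambda>0$,
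$$\mathbb E_z[e^{-\lambda Z_t}]=e^{-zu_t(\lambda)},\qquad \partial_tu_t=-\Psi(u_t),\qquad u_0(\lambda)=\lambda. \tag{1}$$
Write $u_t'=\partial_\lambda u_t$. The lifetime of $Z$ is $T=\inf\{t:Z_t\notin(0,\infty)\}$.

**The population.** Let $(m_t)$ be the càdlàg measure-valued branching process (MVBP) on $[0,1]$ with $m_0=z\,\mathrm{Leb}$ and total mass $Z$. Up to time $T$, the masses of disjoint intervals are independent CSBPs. The *Eve property* holds if there is a random point $e$ such that, almost surely, $m_t/Z_t\to\delta_e$ weakly as $t\uparrow T$.

**The partitions.** List the blocks $\pi(1),\pi(2),\dots$ of a partition of $\mathbb N$ by their least elements. The partition $\mathrm{Coag}(\pi,\pi')$ has blocks $\bigcup_{j\in\pi'(i)}\pi(j)$, $i\ge1$.

For $s<T$ put $p_s=\Delta Z_s/Z_s\in[0,1)$. Given $Z$, generate the following events independently on $[0,T)$:

- at each jump time $s$, each integer is marked independently with probability $p_s$;
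- each pair of integers is marked at Poisson rate $\sigma^2/Z_s$.

At an event, let $\rho_s$ be the partition whose only non-singleton block is the marked set. The process $\Pi_t$ starts from the partition into singletons and evolves by $\Pi_s=\mathrm{Coag}(\rho_s,\Pi_{s-})$. Its restriction $\Pi_t^{[n]}$ to $[n]=\{1,\dots,n\}$ changes only at *$n$-events*, those that mark at least two elements of $[n]$. Put
$$A_t=\int_0^t\frac{\sigma^2}{Z_s}ds+\sum_{s\le t}p_s^2,\qquad H_t=\exp\Big(-\int_0^t\frac{\sigma^2}{Z_s}ds\Big)\prod_{s\le t}(1-p_s^2).$$
Given $Z$, the expected number of events in $(0,t]$ that mark both elements of a fixed pair is $A_t$, and the probability that there is none is $H_t$.

For $t<T$ we have $A_t<\infty$, since $Z$ has finite quadratic variation and stays away from $0$ on $[0,t]$. The expected number of $n$-events up to $t$ is at most $\binom n2A_t$, so $\Pi_t$ is well defined. Let $A_T$ and $H_T$ be the limits as $t\uparrow T$. Since every $p_s<1$,
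$$H_T=0\iff A_T=\infty. \tag{2}$$

### The theorem

**Theorem A** ([L1, Theorem 2], where $z=1$). *As $t\uparrow T$, $\Pi_t$ converges almost surely to an exchangeable partition $\Pi_T$. The following are equivalent:*

1. *the Eve property holds;*
2. *$\Pi_T=\{\mathbb N\}$ almost surely;*
3. *$A_T=\infty$ almost surely.*

### Previous work

The only earlier proof of the whole theorem that I know is Labbé's. It proves (ii)⇔(iii) by Borel–Cantelli arguments and an induction. For (i)⇔(ii) it uses the lookdown representation of $m$ [DK, B+] and identifies the Eve with the lowest level. For that identification it refers to a proposition, stated for non-exploding processes, which rests on an ordering of all ancestors and a classification into four long-time behaviours.

Donnelly and Kurtz [DK, Theorem 6.1] have a related result for finite lifetimes. Duquesne and Labbé [DL] classify the limits of $m_t/Z_t$ in terms of $\Psi$, using Poisson cluster decompositions and Grey martingales. Foucart and Ma [FM] describe the Eve regimes by extremal processes. For finite populations of varying size, see Donnelly [D] and Foxall and Labossière [FL]. The latter prove a discrete analogue of Theorem A.

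### What is new

Split the population into two families and let $X_t$ be the frequency of one of them. We prove directly that
$$\mathbb E[X_T(1-X_T)\mid Z]=X_0(1-X_0)\,H_T .$$
Theorem A follows quickly. Because we condition on the whole path of $Z$, extinction, explosion and infinite lifetime need no separate treatment.

Comparing heterozygosity with the probability that a pair has not coalesced is a classical idea of population genetics, and the identity could also be deduced from the lookdown theorem. Laplace transforms for two sampled individuals appear in Lambert [La]. The contribution here is to obtain the identity from a short generator computation, which removes the lookdown theorem and the ordering of ancestors from the proof.

Sections 2 and 3 contain the entire proof of Theorem A. Sections 4 and 5 are complements and are not used in it.

### Standard facts used

Besides (1) and the Markov and branching properties, we use only the usual description of the paths of a CSBP [G, CLU]. The exit times $T_n$ from $(1/n,n)$ increase to $T$. On $\{T<\infty\}$ we have $T_n<T$, and $Z_{T_n}$ tends to $0$ or $\infty$. Before $T$, the process $Z$ is a jump diffusion with jumps $h$ at rate $Z_{s-}\nu(dh)$ and generator
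$$Lf(y)=y\Big(-\gamma f'(y)+\tfrac12\sigma^2f''(y)+\int\big[f(y+h)-f(y)-hf'(y)\mathbf 1_{h\le1}\big]\nu(dh)\Big).$$

## 2. The identity

**Lemma 1.** *For $t\ge0$ and $\lambda>0$,*
$$\mathbb E_z\big[H_tZ_t^2e^{-\lambda Z_t};\,t<T\big]=z^2u_t'(\lambda)^2e^{-zu_t(\lambda)}. \tag{3}$$

*Proof.* The process $H$ decays at rate $\sigma^2/Z_s$ and is multiplied by $1-p_s^2$ at a jump. By Itô's formula, $H_sf(Z_s)$ therefore has drift $H_s(Lf-Kf)(Z_s)$ before $T$, where
$$Kf(y)=\frac{\sigma^2}{y}f(y)+y\int\Big(\frac h{y+h}\Big)^2f(y+h)\,\nu(dh).$$
Take $f_v(y)=y^2e^{-vy}$ with $v>0$. Differentiating $Le^{-vy}=y\Psi(v)e^{-vy}$ twice in $v$ gives
$$Lf_v(y)=\big(y\Psi''(v)-2y^2\Psi'(v)+y^3\Psi(v)\big)e^{-vy}.$$
On the other hand,
$$Kf_v(y)=y\Big(\sigma^2+\int h^2e^{-vh}\nu(dh)\Big)e^{-vy}=y\Psi''(v)e^{-vy}.$$
The terms in $\Psi''$ cancel, leaving
$$(L-K)f_v(y)=\big(y\Psi(v)-2\Psi'(v)\big)f_v(y). \tag{4}$$

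For $s\le t$ put $v_s=u_{t-s}(\lambda)$ and $w_s=u'_{t-s}(\lambda)$. By (1), $\dot v_s=\Psi(v_s)$ and $\dot w_s=\Psi'(v_s)w_s$. By (4), the process
$$M_s=H_s\,w_s^2\,f_{v_s}(Z_s)$$
has zero drift. It is bounded, because $v_s$ and $w_s$ stay in a compact subset of $(0,\infty)$. Hence $\mathbb E[M_{t\wedge T_n}]=M_0$. On $\{T\le t\}$ we have $M_{T_n}\to0$, since $f_v$ vanishes at $0$ and at $\infty$. Letting $n\to\infty$ gives (3). ∎

**Proposition 2.** *Let $Y,Y'$ be independent càdlàg CSBPs started from $xz$ and $(1-x)z$, where $x\in[0,1]$. Put $Z=Y+Y'$, and $X_t=Y_t/Z_t$ for $t<T$. Then $X_T=\lim_{t\uparrow T}X_t$ exists almost surely, and*
$$\mathbb E[X_T(1-X_T)\mid Z]=x(1-x)H_T. \tag{5}$$

*Proof.* Differentiating (1) in $\lambda$ for $Y$ and for $Y'$, and using independence, we get
$$\mathbb E[Y_te^{-\lambda Z_t};t<T]=xz\,u_t'(\lambda)e^{-zu_t(\lambda)}, \tag{6}$$
$$\mathbb E[Y_tY_t'e^{-\lambda Z_t};t<T]=x(1-x)z^2u_t'(\lambda)^2e^{-zu_t(\lambda)}. \tag{7}$$

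Integrating (6) over $\lambda>0$ gives $\mathbb E[X_t;t<T]\le x$. By the Markov property of $(Y,Y')$, the process $X_t\mathbf 1_{t<T}$ is a bounded right-continuous supermartingale. Almost surely it has left limits everywhere on $(0,\infty]$, so $X_T$ exists.

Define $Q_tg(z)=\mathbb E_z[H_tg(Z_t);t<T]$. By (3), (7) and uniqueness of Laplace transforms,
$$\mathbb E[X_t(1-X_t)g(Z_t);t<T]=x(1-x)\,Q_tg(z)$$
for all bounded Borel $g$ and all initial values $x,z$.

Let $0<t_1<\dots<t_k=t$ and $G=\prod_ig_i(Z_{t_i})$, with the $g_i$ bounded. Then
$$\begin{aligned}\mathbb E[X_t(1-X_t)G;t<T]&=x(1-x)\,Q_{t_1}\big(g_1Q_{t_2-t_1}(g_2\cdots Q_{t_k-t_{k-1}}g_k)\big)(z)\\&=x(1-x)\,\mathbb E[H_tG;t<T].\end{aligned}$$
The first equality uses the Markov property of $(Y,Y')$. The second uses that of $Z$ and the multiplicativity of $H$. Factors depending on $Z$ after time $t$ can be absorbed into $g_k$, because their conditional expectation given $(Y_s,Y'_s)_{s\le t}$ depends only on $Z_t$. By the monotone class theorem,
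$$\mathbb E[X_t(1-X_t)\mid Z]=x(1-x)H_t\quad\text{on }\{t<T\}.$$

This holds simultaneously for all rational $t$. It therefore holds at $\sigma(Z)$-measurable rational times $\tau_n<T$ chosen to increase to $T$. Dominated convergence gives (5). ∎

## 3. Proof of Theorem A

**(i)⇔(iii).** Apply Proposition 2 to $X_t^x=m_t([0,x])/Z_t$. Since $m$ is right-continuous, the limit in the Eve property may be taken along rational times, so the choice of versions does not matter.

Assume (i), and choose $x\in(0,1)$ with $\mathbb P(e=x)=0$. Then $X_T^x=\mathbf 1_{e\le x}$, so $H_T=0$ almost surely by (5). By (2), this is (iii).

Assume (iii). By (2) and (5), almost surely $X_T^x\in\{0,1\}$ for all rational $x\in[0,1]$. These values are nondecreasing in $x$, and $X_T^1=1$. Let $e$ be the infimum of the rational $x$ with $X_T^x=1$. The distribution function of $m_t/Z_t$ converges to that of $\delta_e$ at every rational $x\ne e$. This is (i).

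**Convergence, and (ii)⇔(iii).** We work conditionally on $Z$.

Recall that if $\pi,\pi'$ are independent exchangeable partitions of $[n]$, then $\mathrm{Coag}(\pi,\pi')$ is exchangeable [B, §4.2]. Indeed, as $\pi'$ is exchangeable, the law of the result does not depend on how the blocks of $\pi$ are numbered. A permutation of $[n]$ thus acts only through $\pi$, whose law it preserves.

Given the times of the $n$-events, the partitions $\rho_s^{[n]}$ are independent and exchangeable. Hence $\Pi_t$ is exchangeable. The integers $1$ and $2$ lie in different blocks exactly until an event marks both. So for all $i\neq j$,
$$\mathbb P(i,j\text{ lie in different blocks of }\Pi_t\mid Z)=H_t. \tag{8}$$

If $A_T<\infty$, there are finitely many $n$-events in $[0,T)$. If $A_T=\infty$, then $\Pi_t^{[n]}$ has more than one block with probability at most $(n-1)H_t\to0$, and the one-block state is absorbing. In both cases $\Pi_t^{[n]}$ is almost surely eventually constant, for every $n$.

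So $\Pi_T$ exists, and it is exchangeable as a limit of exchangeable partitions. By (8), it separates any given pair with conditional probability $H_T$. Thus (ii) holds if and only if $H_T=0$ almost surely, which is (iii). ∎

## 4. Complement: the criterion in terms of Ψ

Let $q=\sup\{v\ge0:\Psi(v)\le0\}$ and $\Psi'(\infty)=\lim_{v\to\infty}\Psi(v)/v$. We exclude $\Psi\equiv0$, for which there is clearly no Eve.

**Corollary 3.** *With an integral read as $0$ if its range is empty or its denominator is infinite,*
$$\mathbb E_z[H_T]=z^2\int_0^q\frac{\Psi(v)}{\Psi'(0+)}e^{-zv}dv+z^2\int_q^\infty\frac{\Psi(v)}{\Psi'(\infty)}e^{-zv}dv .$$
*Hence the Eve property does not depend on $z$. It holds if and only if both of the following hold:*

- *$q=0$ or $\Psi'(0+)=-\infty$;*
- *$q=\infty$ or $\Psi'(\infty)=\infty$.*

This criterion is due to Duquesne and Labbé [DL], who prove more.

*Proof.* The extinction and explosion times of a CSBP have no atoms in $(0,\infty)$ [G]. So in Proposition 2 with $x=1/2$, on $\{T<\infty\}$, one of $Y,Y'$ dies or explodes strictly before the other. Then $X_T\in\{0,1\}$, and (5) gives $H_T=0$ on $\{T<\infty\}$. Therefore $\mathbb E[H_T]=\lim_{t\to\infty}\mathbb E[H_t;t<T]$.

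Integrate (3) against $\lambda\,d\lambda$ and substitute $v=u_t(\lambda)$, with inverse $\lambda_t(v)$. Since (1) gives $u_t'(\lambda)=\Psi(u_t(\lambda))/\Psi(\lambda)$ for $\lambda\ne q$, we obtain
$$\mathbb E_z[H_t;t<T]=z^2\int_{u_t(0+)}^{u_t(\infty)}\Psi(v)\,\frac{\lambda_t(v)}{\Psi(\lambda_t(v))}\,e^{-zv}dv .$$
The function $t\mapsto\lambda_t(v)$ solves $\dot\lambda=\Psi(\lambda)$ from $v$. It decreases to $0$ if $v<q$ and increases to $\infty$ if $v>q$. It can reach that endpoint in finite time, so that $v$ leaves the range of integration, only if the slope of $\Psi$ there is infinite.

Since $\Psi(\lambda)/\lambda$ is nondecreasing, the integrand lies between $0$ and $ve^{-zv}$. Dominated convergence gives the formula, and Theorem A gives the criterion. ∎

## 5. Complement: the Eves and the flow of subordinators

We now reprove Theorems 5, 6 and 7 of [L1]. As there, assume that $Z$ does not explode and that the Eve property holds. These theorems concern the lookdown representation, so in this section we cite it, as [L1] does. We do not need the classification of behaviours, the Feller lemma or the frequency-regularity lemmas of [L1], nor the arguments it imports from [L2].

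**Lookdown theorem** ([DK], [B+, §2], in the form recalled in [L1, §3.2]). *Let $\xi=(\xi_i)$ be i.i.d. uniform on $[0,1]$ and independent of $(Z,\Pi)$. Put $\xi_t(j)=\xi_i$ for $j\in\Pi_t(i)$. Almost surely, for all $t<T$, the asymptotic frequencies $|\Pi_t(i)|$ exist and the sequence $\xi_t$ has limiting empirical measure*
$$\mathcal E(\Pi_t,\xi)=\sum_i|\Pi_t(i)|\,\delta_{\xi_i}+\Big(1-\sum_i|\Pi_t(i)|\Big)\mathrm{Leb}.$$
*Moreover, $m_t=Z_t\,\mathcal E(\Pi_t,\xi)$ is a càdlàg MVBP.*

Let $\Pi_{s,t}$ be built like $\Pi_t$ from the events in $(s,t]$. The sequence $\xi_t$ arises by giving the block $\Pi_{s,t}(i)$ the type $\xi_s(i)$. Given $Z$, this operation preserves exchangeability, by the numbering argument of Section 3. So does conditioning on the empirical measure. Iterating over finitely many times and applying de Finetti's theorem gives the sampling property:

**(S)** Given $(m_s)_{s\le t}$, on $\{t<T\}$, the sequence $\xi_t$ is an i.i.d. sample from $m_t/Z_t$.

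### 5.1 Ordering the ancestors

For distinct points $e^1,e^2,\dots$, put $R_i(t)=m_t([0,1]\setminus\{e^1,\dots,e^{i-1}\})$. Call these points the *Eves* of $m$ if, for each $i$, there is $\theta_i\in(0,\infty]$ such that $R_i>0$ before $\theta_i$, $R_i=0$ after $\theta_i$, and
$$m_t(\{e^i\})/R_i(t)\to1\quad\text{as }t\uparrow\theta_i. \tag{9}$$
Even along rational times, this condition determines $e^1,e^2,\dots$ successively. The Eves are thus a measurable function of $m$.

If $\theta_i=\infty$, then $e^i$ predominates over all later Eves. Otherwise $\theta_i$ is its extinction time. The next result therefore gives the ordering by predominance and persistence of [L1, Theorem 5].

**Proposition 4.** *In the lookdown representation, $\xi_1,\xi_2,\dots$ are almost surely the Eves, and $\theta_{k+1}<\theta_k$ whenever $\theta_k<\infty$. In particular the Eves exist, are i.i.d. uniform, and include every point that is ever an atom of $m$.*

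*Proof.* Let $I=[0,\frac13]$ and $J=(\frac13,\frac23]$. Put $Y=m(I)$ and $Y'=m(J)$. Let $\zeta$ be the lifetime of $Y+Y'$, and let $X=Y/(Y+Y')$. By Proposition 2 and Corollary 3, $X_\zeta\in\{0,1\}$.

Let $B$ be the event that the first $\xi_i$ in $I\cup J$ lies in $I$. Blocks are listed by least elements, so on $\{t<\zeta\}$ this $\xi_i$ is also the first term of $\xi_t$ in $I\cup J$. By (S),
$$\mathbb P(B\mid m_s,\,s\le t)=X_t\quad\text{on }\{t<\zeta\}.$$
If $\zeta=\infty$, martingale convergence gives $X_\zeta=\mathbb P(B\mid m)$. If $\zeta<\infty$, one of $Y,Y'$ dies strictly first, so $X_\zeta=X_t$ for some rational $t<\zeta$. Where a conditional probability of $B$ equals $0$ or $1$, it equals $\mathbf 1_B$ almost surely. Hence $X_\zeta=\mathbf 1_B$.

Fix $k$ and freeze $(Z,\Pi)$. This freezes $R_k(t)=Z_t(1-\sum_{i<k}|\Pi_t(i)|)$. Let $\mathbb P'$ be the law of $\xi$ conditioned on the event
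$$\{\xi_1,\dots,\xi_{k-1}\notin I\cup J,\ \xi_k\in I\}\subset B .$$
Under $\mathbb P'$,
$$Y_t+Y_t'\le R_k(t),\qquad \mathbb E'[Y_t+Y_t']\ge\tfrac23R_k(t),\qquad \mathbb E'[Y_t']=\tfrac13R_{k+1}(t).$$
By the first two relations, $R_k(t)>0$ if and only if $t<\theta_k$, where $\theta_k>0$ is the $\mathbb P'$-essential supremum of $\zeta$. Since $X_\zeta=1$ under $\mathbb P'$, dominated convergence gives
$$\frac{R_{k+1}(t)}{R_k(t)}\le3\,\mathbb E'[1-X_t;\ t<\zeta]\longrightarrow0\quad\text{as }t\uparrow\theta_k .$$
This is (9).

If $\theta_k<\infty$, then $\mathbb P'$-almost surely $Y'$ dies strictly before $\zeta\le\theta_k$. With positive probability $\xi_{k+1}\in J$, and then $Y'$ lives at least until $\theta_{k+1}$, by (9). So $\theta_{k+1}<\theta_k$. ∎

### 5.2 The decomposition

Let $(S_{s,t})$ be the flow of subordinators of [BL]. Each $S_{s,t}$ has Laplace exponent $u_{t-s}$, subordinators over disjoint time intervals are independent, and $S_{s,t'}=S_{t,t'}\circ S_{s,t}$ almost surely for $s\le t\le t'$.

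Put $Z_t=S_{0,t}(z)$. For $s<T$ define measures on $[0,1]$ by $m_{s,t}([0,x])=S_{s,t}(xZ_s)$, taking versions càdlàg in $t$. For $t<T$ put $r_{s,t}=m_{s,t}/Z_t$, and define the ancestor map
$$\varphi_{s,t}(y)=\inf\{x:r_{s,t}([0,x])\ge y\}.$$
It pushes $\mathrm{Leb}$ to $r_{s,t}$ and $m_{t,t'}$ to $m_{s,t'}$. Also $\varphi_{s,t'}=\varphi_{s,t}\circ\varphi_{t,t'}$.

Let $\mathcal F_s$ be generated by the flow up to time $s$. Given $\mathcal F_s$, the process $m_{s,s+\cdot}$ is an MVBP of initial mass $Z_s$. Its Eves $e_s=(e^i_s)$ are therefore i.i.d. uniform and independent of $\mathcal F_s$, on $\{s<T\}$. Let $\hat\Pi_{s,t}$ be the partition of $\mathbb N$ according to the values of $\varphi_{s,t}(e_t^j)$, $j\ge1$.

The *paintbox* of a probability measure is the partition given by equal values in an i.i.d. sample. Following [L1], a *$\Psi$ flow of partitions* over $Z$ is a family $(\Gamma_{s,t})$ with two properties:

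- $\Gamma_{s,t'}=\mathrm{Coag}(\Gamma_{t,t'},\Gamma_{s,t})$ almost surely, for fixed times.
- For $0=t_0<\dots<t_n$, on $\{t_n<T\}$, the sequence $(Z_{t_k},\Gamma_{t_{k-1},t_k})_k$ has the law obtained by replacing each partition with an independently sampled paintbox of $r_{t_{k-1},t_k}$.

In the second property each step depends on the past only through $Z_{t_{k-1}}$. So (S) and the Markov property show that $\Pi$ is such a flow, which is [L1, Theorem 1]. All such flows have the same finite-dimensional laws jointly with $Z$.

**Theorem B** ([L1, Theorems 6 and 7]).

**(a)** *$\hat\Pi$ is a $\Psi$ flow of partitions. It has a modification that is right-continuous in both times, which we use below.*

**(b)** *For each $s$, almost surely $\mathcal E(\hat\Pi_{s,t},e_s)=r_{s,t}$ for all $t\in[s,T)$.*

**(c)** *Suppose a $\Psi$ flow of partitions $\Gamma$ over $Z$ and sequences $\chi_s$ of distinct points also satisfy (b). Then $\chi_s=e_s$ and $\Gamma_{s,t}=\hat\Pi_{s,t}$ almost surely, for each $s\le t$. If $\Gamma$ is right-continuous, as is every flow built from $Z$ by marking, then $\Gamma=\hat\Pi$ almost surely.*

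*Proof.* Write $R_{s,i}$ and $\theta_{s,i}$ for the quantities of §5.1 attached to $(m_{s,t})_{t\ge s}$.

*Step 1: the distinct values of $\eta_j=\varphi_{s,t}(e_t^j)$, in order of appearance, are $e_s^1,e_s^2,\dots$* (the list may be finite).

Suppose this holds for the first $i-1$ values, and let the $i$-th value first appear as $\eta_j$. For rational $t'\ge t$,
$$m_{t,t'}(\{e_t^j\})\le m_{s,t'}(\{\eta_j\})\le R_{s,i}(t')\le R_{t,j}(t').$$
The ratio of the outer terms tends to $1$ as $t'\uparrow\theta_{t,j}$, and the last term vanishes afterwards. Hence $\theta_{s,i}=\theta_{t,j}$ and $\eta_j=e_s^i$.

Thus $\hat\Pi_{s,t}(i)=\{j:\varphi_{s,t}(e_t^j)=e_s^i\}$, and the coagulation identity follows from the composition rule for $\varphi$. Given $\mathcal F_t$, the sequence $\eta$ is an i.i.d. sample from $r_{s,t}$, whose diffuse part is a multiple of $\mathrm{Leb}$. The law of large numbers gives, for fixed $s\le t$,
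$$\mathcal E(\hat\Pi_{s,t},e_s)=r_{s,t}\quad\text{almost surely on }\{t<T\}. \tag{10}$$

*Step 2: $(e_0,Z,\hat\Pi)$ and $(\xi,Z,\Pi)$ have the same finite-dimensional laws.*

We compare the initial sequences and the steps over $0=t_0<\dots<t_n$, on $\{t_n<T\}$. Doing so for every $n\ge0$ determines the joint laws. The case $n=0$ is Proposition 4.

For $n=1$, write $t=t_1$ and take $s=0$ in Step 1. By (S), the pair $((m_{0,a})_{a\le t},\eta)$ has the law of $((m_a)_{a\le t},\xi_t)$ on $\{t<T\}$. One rule recovers $(e_0,\hat\Pi_{0,t})$ from the first pair and $(\xi,\Pi_t)$ from the second:

- The partition is given by equal values in the sample.
- The distinct sample values, in order, are the first Eves.
- If there are only $N<\infty$ such values, then $R_{N+1}(t)=0$. The remaining Eves are then read off the path up to time $t$ by (9).

This settles $n=1$.

For $n>1$ we use induction, as in [L1]. Apply the induction hypothesis to the flow after $t_1$. Given $\mathcal F_{t_1}$, the later steps are independent of $e_{t_1}$ and have the lookdown law from mass $Z_{t_1}$. By the rule above, $(e_0,Z_{t_1},\hat\Pi_{0,t_1})$ is determined by $\mathcal F_{t_1}$ and $e_{t_1}$. The Markov property of the lookdown construction completes the induction.

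*Step 3: (a) and (b).*

The flow $\Pi$ is right-continuous in both times. By Step 2, right limits of $\hat\Pi$ along rational times exist and define a modification. With this modification, $(e_0,Z,\hat\Pi)$ has the law of $(\xi,Z,\Pi)$. This proves (a).

The same holds for the flow after time $s$. By the lookdown theorem, the left side of (10) is then càdlàg in $t$. So is the right side, which proves (b).

*Step 4: (c).*

Along any countable set of times, $(Z,\Gamma)$ has the law of $(Z,\Pi)$. By Proposition 4, the masses $m_{s,t}(\{\chi_s^i\})=Z_t|\Gamma_{s,t}(i)|$ satisfy the definition of the Eves along rational $t$. Hence $\chi_s=e_s$, and corresponding blocks of $\Gamma$ and $\hat\Pi$ have equal frequencies.

Fix $s<t$ and suppose $\Gamma_{s,t}(i)\ne\hat\Pi_{s,t}(i)$. Let $j$ be the least integer that lies in exactly one of these two blocks. For rational $t'\in(t,T)$, let $f_k$ be the common frequency of $\Gamma_{t,t'}(k)$ and $\hat\Pi_{t,t'}(k)$. Let $c$ be the sum of the $f_k$ over those $k<j$ that lie in both blocks.

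By the coagulation identity, one of $|\Gamma_{s,t'}(i)|$ and $|\hat\Pi_{s,t'}(i)|$ is at least $c+f_j$. The other is at most $c+1-\sum_{k\le j}f_k$. They are equal, so $f_j\le 1-\sum_{k\le j}f_k$. In other words,
$$m_{t,t'}(\{e_t^j\})\le\tfrac12R_{t,j}(t')$$
for all such $t'$, contradicting (9). Thus $\Gamma_{s,t}=\hat\Pi_{s,t}$ almost surely. If $\Gamma$ is right-continuous, the equality extends from rational times to all times. ∎

## References

[B] J. Bertoin, *Random Fragmentation and Coagulation Processes*, Cambridge University Press, 2006.

[BL] J. Bertoin and J.-F. Le Gall, The Bolthausen–Sznitman coalescent and the genealogy of continuous-state branching processes, *Probab. Theory Related Fields* 117 (2000).

[B+] M. Birkner, J. Blath, M. Capaldo, A. Etheridge, M. Möhle, J. Schweinsberg and A. Wakolbinger, Alpha-stable branching and beta-coalescents, *Electron. J. Probab.* 10 (2005).

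[CLU] M. E. Caballero, A. Lambert and G. Uribe Bravo, Proof(s) of the Lamperti representation of continuous-state branching processes, *Probab. Surv.* 6 (2009).

[D] P. Donnelly, A genealogical approach to variable-population-size models in population genetics, *J. Appl. Probab.* 23 (1986), 283–296.

[DK] P. Donnelly and T. G. Kurtz, Particle representations for measure-valued population models, *Ann. Probab.* 27 (1999), 166–205.

[DL] T. Duquesne and C. Labbé, On the Eve property for CSBP, *Electron. J. Probab.* 19 (2014), no. 6.

[FL] E. Foxall and J. Labossière, Takeover, fixation and identifiability in finite neutral genealogy models, arXiv:2104.00193.

[FM] C. Foucart and C. Ma, Continuous-state branching processes, extremal processes and super-individuals, arXiv:1611.06178.

[G] D. R. Grey, Asymptotic behaviour of continuous time, continuous state-space branching processes, *J. Appl. Probab.* 11 (1974).

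[L1] C. Labbé, Genealogy of flows of continuous-state branching processes via flows of partitions and the Eve property, *Ann. Inst. H. Poincaré Probab. Statist.* 50 (2014), 732–769. Numbering follows arXiv:1205.0764.

[L2] C. Labbé, From flows of Λ-Fleming–Viot processes to lookdown processes via flows of partitions, *Electron. J. Probab.* 19 (2014), no. 55.

[La] A. Lambert, Coalescence times for the branching process, *Adv. Appl. Probab.* 35 (2003).
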